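# From labeled proofs to display proofs: a tower of linear height is necessary and sufficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyon (2024) gave polynomial-time translations between cut-free display proofs and *strict* labeled proofs for all primitive tense logics, and asked whether strictness can be dropped. We determine the cost of dropping it. For every primitive tense logic, every labeled proof of a formula, even one with cuts and cyclic sequents, translates into a cut-free display proof whose size is bounded by a tower of exponentials of linear height. This is optimal already for the confluence axiom. There are modal formulas with cut-free labeled proofs of $O(k)$ lines whose display proofs need a tower of height $k-O(1)$ lines, even with cut and with reuse of lines. The same lower bound holds for Frege, extended Frege and substitution Frege systems for the modal logic K.2.

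## 1. Introduction

Kracht [8] showed that the tense logics with proper display calculi are exactly the extensions of the minimal tense logic $\mathsf{K_t}$ by *primitive* axioms. These logics also have labeled calculi, obtained by turning their frame conditions into geometric rules [2, 11, 16]. Translations from display proofs to labeled proofs are well understood [3, 9, 15]. This paper concerns the other direction.

### Best previous results

- Ciabattoni, Lyon, Ramanayake and Tiu [3] translate labeled proofs into display proofs for *path axioms*. Their method does not cover axioms such as confluence.
- Lyon and Ostropolski-Nalewaja [10] prove polynomial equivalences between labeled calculi with Horn rules and nested calculi with reachability rules.
- Lyon [9] covers all primitive tense logics, in polynomial time, but only for *strict* labeled proofs. In these, every sequent is a polytree and the structural inferences mirror those of the display calculus. He leaves non-strict proofs open, and suggests that making them strict might not be possible in polynomial time if $\mathrm P\ne\mathrm{NP}$.
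- For modal Frege and extended Frege systems, Hrubeš [6] and Jeřábek [7] proved exponential lower bounds. Jeřábek also proved exponential speed-ups of substitution Frege over extended Frege. See [17] for a survey.

An arbitrary labeled proof can of course be replaced by a display proof using completeness and blind search. I know of no earlier size bound for this replacement in the full primitive class, and of no earlier non-elementary separation of the two formalisms.

### New results

Put $\exp_0(n)=n$, $\exp_{k+1}(n)=2^{\exp_k(n)}$ and $\mathrm{tow}(k)=\exp_k(1)$. For a finite set $P$ of primitive axioms, let $\mathbf D(P)$ be its display calculus and $\mathbf L(P)$ its labeled calculus. A polytree sequent $\Lambda$ has a display form $X_\Lambda\vdash I$. Definitions are in Section 2.

**Theorem 1 (translation without strictness).** For every $P$ there is a constant $c$ with the following property. Suppose a polytree sequent $\Lambda$ with $n$ symbols has an $\mathbf L(P)$-proof in which all formulas have modal depth at most $r$ and every branch has at most $g$ geometric inferences. Cuts and arbitrary intermediate sequents are allowed. Then $X_\Lambda\vdash I$ has a cut-free $\mathbf D(P)$-proof with at most
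$$\exp_{c(r+g+1)}(n)$$
symbols, computable within a time bound of the same form.

**Theorem 2 (non-elementary separation).** Let $P$ consist of the confluence axiom. There are formulas $\varphi_k$ of length $O(k)$, in five atoms and without past operators, such that:

1. $\varphi_k$ has a cut-free, tree-like $\mathbf L(P)$-proof with $O(k)$ lines and $O(k^3)$ symbols.
2. Every $\mathbf D(P)$-proof of $I\vdash\varphi_k$ has $\Omega(\mathrm{tow}(k-3))$ lines, even if it uses cut and is dag-like.
3. Every Frege or extended Frege proof of $\varphi_k$, for K.2 or for $\mathsf{K_t}$ with confluence, has $\Omega(\mathrm{tow}(k-3))$ lines. Every substitution Frege proof has $\Omega(\mathrm{tow}(k-4))$ lines.
4. Every strict labeled proof of $\varphi_k$ has $\Omega(\mathrm{tow}(k-3))$ symbols.

**Corollary 3.** Consider the formulas that have an $\mathbf L(P)$-proof with at most $n$ lines, all of whose formulas have length at most $n$. Let $F_P(n)$ be the largest size of a smallest cut-free display proof of such a formula. Then $F_P(n)\le\mathrm{tow}(O(n))$ for every $P$. For confluence, $F_P(n)=\mathrm{tow}(\Theta(n))$.

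Thus the labeled-to-display theorem of [9] extends to unrestricted labeled proofs, but no such extension runs in polynomial, or even elementary, time. No complexity assumption is needed. The translation of Theorem 1 is global rather than rule-by-rule.

## 2. The calculi

Formulas are built from atoms, $\top,\bot,\neg,\wedge,\vee,\to$, future operators $\Box^+=\Box$ and $\Diamond^+=\Diamond$, and past operators $\Box^-$ and $\Diamond^-$. The letter $\varepsilon$ ranges over $\{+,-\}$. In a model $(W,R,V)$, put $R^+=R$ and let $R^-$ be its converse. A formula *holds* in a model if it is true at every point.

We take primitive axioms in the usual normal form
$$A\to B_1\vee\dots\vee B_m .$$
Here $A$ and the $B_j$ are built from atoms, $\top$, $\wedge$ and $\Diamond^\varepsilon$. No atom occurs twice in $A$, and every atom of a $B_j$ occurs in $A$. The confluence axiom is $\mathrm{conf}(p)$, where
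$$\mathrm{conf}(\psi):=\Diamond^-\Diamond\psi\to\Diamond\Diamond^-\psi .$$
The logic K.2 is $\mathsf K$ with the axiom $\Diamond\Box p\to\Box\Diamond p$. This axiom holds in every model in which $\mathrm{conf}(\Box p)$ holds.

### 2.1 The display calculus

We use Kracht's calculus as presented in [9]. Structures are given by
$$X::=A\mid I\mid *X\mid\bullet X\mid X\circ X.$$
Write $\langle+\rangle X={*}{\bullet}{*}X$ and $\langle-\rangle X=\bullet X$. A *product* is an iterated $\circ$, and the empty product is $I$.

The initial sequents are $p\vdash p$, $I\vdash\top$ and $\bot\vdash I$. The logical rules, written as premises / conclusion, are:

| left | right |
|---|---|
| $I\vdash Y\ /\ \top\vdash Y$ | $X\vdash I\ /\ X\vdash\bot$ |
| $*A\vdash Y\ /\ \neg A\vdash Y$ | $X\vdash *A\ /\ X\vdash\neg A$ |
| $A\circ B\vdash Y\ /\ A\wedge B\vdash Y$ | $X\vdash A,\ X\vdash B\ /\ X\vdash A\wedge B$ |
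| $A\vdash Y,\ B\vdash Y\ /\ A\vee B\vdash Y$ | $X\vdash A\circ B\ /\ X\vdash A\vee B$ |
| $X\vdash A,\ B\vdash Y\ /\ A\to B\vdash *X\circ Y$ | $X\circ A\vdash B\ /\ X\vdash A\to B$ |
| $A\vdash Y\ /\ \Box^\varepsilon A\vdash\langle-\varepsilon\rangle Y$ | $\langle-\varepsilon\rangle X\vdash A\ /\ X\vdash\Box^\varepsilon A$ |
| $A\vdash\langle\varepsilon\rangle Y\ /\ \Diamond^\varepsilon A\vdash Y$ | $X\vdash A\ /\ \langle\varepsilon\rangle X\vdash\Diamond^\varepsilon A$ |

The reversible display rules are:

- $X\vdash Z\circ *Y\iff X\circ Y\vdash Z\iff Y\vdash *X\circ Z$;
- $X\circ *Z\vdash Y\iff X\vdash Y\circ Z\iff *Y\circ X\vdash Z$;
- $*X\vdash Y\iff *Y\vdash X$, and $X\vdash *Y\iff Y\vdash *X$;
- ${**}X\vdash Y\iff X\vdash Y\iff X\vdash{**}Y$, and $X\vdash\bullet Y\iff\bullet X\vdash Y$.

On both sides there are unit, associativity, exchange, weakening and contraction rules. A side $I$ may be replaced by $*I$ and conversely, and it may be replaced by $\bullet I$. There is also the cut rule.

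Finally, let $C[\vec X]$ result from $C$ by replacing $p,\top,\wedge,\Diamond^\varepsilon$ with $X_p,I,\circ,\langle\varepsilon\rangle$. Each axiom of $P$ contributes the rule
$$B_1[\vec X]\vdash Y,\ \dots,\ B_m[\vec X]\vdash Y\ \ /\ \ A[\vec X]\vdash Y .$$

We use three standard properties, each visible from the rules.

**(D1)** In every rule other than cut, each structure variable occurs at most once in the conclusion, and every variable of a premise occurs in the conclusion.

**(D2)** Within a rule, each structure variable occurs only as an antecedent part or only as a consequent part.

**(D3)** Translate $X\vdash Y$ as $\tau_1X\to\tau_2Y$. Here $\tau_1$ reads $I,\circ,\bullet$ as $\top,\wedge,\Diamond^-$, while $\tau_2$ reads them as $\bot,\vee,\Box$. Both fix formulas, and $\tau_i(*X)=\neg\tau_{3-i}X$. Under this translation, every rule of $\mathbf D(\emptyset)$, including cut, preserves holding in any given model.

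The display and unit rules give the following equivalences in a bounded number of steps:
$$\langle\varepsilon\rangle X\vdash Y\iff X\vdash\langle\varepsilon\rangle Y,\tag{E1}$$
$$\langle\varepsilon\rangle{*X}\vdash Y\iff\langle-\varepsilon\rangle{*Y}\vdash X,\tag{E2}$$
$$Z\circ\langle\varepsilon\rangle X\vdash I\iff X\circ\langle-\varepsilon\rangle Z\vdash I.\tag{E3}$$

### 2.2 The labeled calculus

A labeled sequent is $\mathcal R,\Gamma\Rightarrow\Delta$, where $\mathcal R$ consists of atoms $xRy$ and $x=y$, and $\Gamma,\Delta$ consist of labeled formulas $x:A$. A label counts as one symbol. A proof of $\varphi$ is a proof of $\Rightarrow x:\varphi$.

The calculus $\mathbf L(P)$ has the classical G3 rules at each label and the usual modal rules [2, 11]. Read upward, the modal rules act as follows:

- With $xR^\varepsilon y$ and $x:\Box^\varepsilon A$ on the left, add $y:A$ on the left.
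- Replace $x:\Box^\varepsilon A$ on the right by $y:A$ and add $xR^\varepsilon y$, where $y$ is fresh.

The rules for $\Diamond^\varepsilon$ are dual. We also allow cut, weakening, contraction, label substitution, reflexivity of equality, and replacement of equals.

A formula $C$ built from atoms, $\top$, $\wedge$ and $\Diamond^\varepsilon$ determines a rooted tree $T_C$ with oriented edges, whose nodes carry atoms. Each diamond gives an edge, and conjunction identifies roots. Then $C$ is true at a point exactly when some homomorphism from $T_C$ sends the root to that point and sends nodes carrying $p$ into $V(p)$.

For an axiom $A\to\bigvee_jB_j$, let $b_p$ be the unique node of $T_A$ carrying $p$. The axiom's *geometric rule* applies to a conclusion together with a homomorphism $f$ from $T_A$ into its graph of labels. Its $j$-th premise adds:

- a copy of the edges of $T_{B_j}$ on fresh labels;
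- an equation between the root of this copy and $f(\mathrm{root})$;
- an equation $y=f(b_p)$ whenever the node $y$ carries $p$.

An equation may also be eliminated by substitution, and we allow both forms. For confluence this gives the usual rule
$$\frac{\mathcal R,\,xRy,\,xRz,\,yRu,\,zRu,\,\Gamma\Rightarrow\Delta}{\mathcal R,\,xRy,\,xRz,\,\Gamma\Rightarrow\Delta}\qquad(u\text{ fresh}).\tag{Conf}$$

A *polytree sequent* has no equations, and its relational atoms form an oriented tree on all its labels. Choose a root. Recursively assign to each label $x$ the product of:

- $A$, for each $x:A$ on the left;
- $*A$, for each $x:A$ on the right;
- $\langle\varepsilon\rangle Z$, for each child $y$ with $xR^\varepsilon y$, where $Z$ is the structure assigned to $y$.

Let $X_\Lambda$ be the structure assigned to the root. Up to display and reversible structural rules, $X_\Lambda\vdash I$ is the translation used in [9]. For $\Rightarrow x:\varphi$ it is $*\varphi\vdash I$, which is interderivable with $I\vdash\varphi$ in two steps.

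### 2.3 Relation to Lyon's rules

The structural rules of [9] use sequent variables. Read upward, a *strict* inference attaches a copy of $T_{B_j}$ at $f(\mathrm{root})$. At each node carrying $p$, it attaches a copy of a polytree subsequent of the conclusion rooted at $f(b_p)$. All copies are fresh except at their roots. As in the proofs in [9], the isomorphisms between copies are understood to preserve roots. Our proof of Theorem 1 also covers these inferences, counted as geometric.

The rule (Conf) is a non-strict instance of Lyon's rule: instantiate the two variables annotated with $p$ by the empty sequent, and both of their labels by $z$. So the short proofs of Theorem 2 are also proofs in his calculus.

We define the unrestricted calculus by geometric rules because the non-strict side conditions of [9], taken literally, also admit unsound instances. For $p\to\Diamond p$, empty instantiations would allow adding $xRy$ for any two existing labels.

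## 3. The upper bound

We first show that a given labeled proof is sound in models that satisfy only bounded-depth instances of $P$. We then show that every polytree sequent has either such a countermodel or a cut-free display proof of bounded size.

### 3.1 Soundness in approximate models

In a model, write $x\approx_0y$ if $x$ and $y$ satisfy the same atoms. Write $x\approx_{d+1}y$ if $x\approx_0y$ and, for each $\varepsilon$, their sets of $R^\varepsilon$-successors meet the same $\approx_d$-classes. By induction, $\approx_{d+1}$ refines $\approx_d$, and $\approx_d$ preserves formulas of modal depth at most $d$.

Call a model *$D$-good* if, for each $d\le D$, every axiom of $P$ is true everywhere whenever its atoms are reinterpreted as $\approx_d$-classes. Let $a\ge1$ bound the modal depth of the antecedents in $P$.

**Lemma 4.** If $\Lambda$ has a proof with parameters $r,g$ as in Theorem 1, then no assignment in an $(r+ag)$-good model falsifies $\Lambda$.

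*Proof.* Fix such a model. An assignment $\nu$ of points to all labels is a *$d$-refutation* of $\mathcal R,\Gamma\Rightarrow\Delta$ if:

- $\nu x\approx_d\nu y$ for each $x=y$ in $\mathcal R$;
- for each $xRy$ in $\mathcal R$, there are $x'\approx_d\nu x$ and $y'\approx_d\nu y$ with $x'Ry'$;
- the labeled formulas in $\Gamma$ are true and those in $\Delta$ are false.

A falsifying assignment is a $d$-refutation for every $d$, and a $(d+1)$-refutation is a $d$-refutation. For $d\ge r$, all three conditions are invariant under replacing points by $\approx_d$-equivalent ones.

Let $d\ge r$. Initial sequents have no $d$-refutation. For each non-geometric rule, a $d$-refutation of the conclusion yields one of some premise:

- For the propositional and structural rules, including cut, this is immediate. For equality it follows from invariance.
- For a modal rule with a fresh label, assign that label an actual witness.
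- For $xR^\varepsilon y$ and $x:\Box^\varepsilon A$ on the left, take $x',y'$ as in the definition. Then $\Box^\varepsilon A$ is true at $x'$, so $A$ is true at $y'$ and hence at $\nu y$. The diamond case is dual.

Now let $r\le d\le r+a(g-1)$, and let $\nu$ be a $(d+a)$-refutation of the conclusion of a geometric inference with matching $f$. We construct an edge-preserving map $h$ from $T_A$ into the model such that $h(\mathrm{root})=\nu f(\mathrm{root})$ and
$$h(b)\approx_{d+a-i}\nu f(b)\quad\text{for each node } b\text{ at distance } i\text{ from the root}.$$
Suppose $h(b)$ is defined and $b'$ is an $\varepsilon$-child of $b$. There are $x'\approx_{d+a}\nu f(b)$ and $y'\approx_{d+a}\nu f(b')$ with $x'R^\varepsilon y'$. Since $h(b)\approx_{d+a-i}x'$, the point $h(b)$ has an $R^\varepsilon$-successor that is $\approx_{d+a-i-1}$-equivalent to $y'$. Take it as $h(b')$.

Reinterpret each $p$ as the $\approx_d$-class of $\nu f(b_p)$. Then $h$ witnesses $A$ at $\nu f(\mathrm{root})$. By goodness, some $B_j$ is true there. Assign the fresh labels according to a homomorphism witnessing $B_j$. The new edges hold exactly, and the new equations hold up to $\approx_d$. This gives a $d$-refutation of the $j$-th premise.

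By invariance, the same is true if equations are eliminated by substitution. For a strict inference, also give each non-root label in a copied subsequent the value of its original. The roots of the copy and the original receive $\approx_d$-equivalent values, so invariance again gives a $d$-refutation.

By induction on subproofs, a sequent whose subproof has at most $j\le g$ geometric inferences on each branch has no $(r+aj)$-refutation. Take $j=g$. ∎

### 3.2 Eliminable complements

Let $\Sigma$ be the set of subformulas of formulas in $\Lambda$. *Terms* are given by
$$X::=A\mid *A\mid I\mid X\circ X\mid\langle\varepsilon\rangle X\mid{\sim}X\qquad(A\in\Sigma).$$
We regard terms as structures by treating each ${\sim}X$ as a new, indecomposable structural constant. The *rank* of a term is its nesting depth of $\sim$.

Let $\mathbf D^k$ be cut-free $\mathbf D(P)$ over these extended structures, with the following rules for every term $X$ such that ${\sim}X$ has rank at most $k$:
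$$\frac{X\vdash Y\qquad{\sim}X\vdash Y}{I\vdash Y}\ (\mathrm{em}_X)\qquad\qquad\frac{}{X\circ{\sim}X\vdash Y}\ (\mathrm{nc}_X).$$
In these rules only $Y$ is a variable. Their rank is the rank of ${\sim}X$. They satisfy (D1).

The next lemma uses the substitution idea from Belnap's cut-elimination proof [1].

**Lemma 5.** Let $k\ge1$. If a sequent without new constants has a $\mathbf D^k$-proof of height $h$, then it has a $\mathbf D^{k-1}$-proof of height at most $2^{h+2}$.

*Proof.* Call a $\mathbf D^k$-proof *clean* if it has no em-inference of rank $k$. Suppose ${\sim}X$ has rank $k$ and $X\vdash Y$ has a clean proof of height $h_0$.

*Claim.* If a sequent has a clean proof of height $h_1$, then replacing any chosen occurrences of ${\sim}X$ in it by $*Y$ gives a sequent with a clean proof of height at most $h_0+h_1+3$.

We use induction on $h_1$. Suppose first that all chosen occurrences lie inside the values of structure variables of the last rule. By (D1), we can modify these values to obtain an instance with the required conclusion. Its premises arise from the old premises by replacements of the same kind, so the induction hypothesis applies.

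Otherwise the last rule is some $\mathrm{nc}_Z$, since no other rule has new constants in the fixed part of its conclusion. The constants in $Z$ have rank below $k$. Hence $Z=X$, and the required sequent has the form $X\circ *Y\vdash Y'$. It follows from $X\vdash Y$ by weakening, exchange and one display step. This proves the claim.

Now consider $\mathrm{em}_X$ with clean proofs of both premises. The claim turns ${\sim}X\vdash Y$ into $*Y\vdash Y$. From this we derive $I\circ *Y\vdash Y$, then $I\vdash Y\circ Y$, and then $I\vdash Y$.

Working downward from the leaves, we therefore turn any proof of height $h$ into a clean proof of height at most $H(h)$, where $H(1)=1$ and $H(h+1)=2H(h)+6$. Thus $H(h)\le2^{h+2}$.

In a clean proof, a constant of rank $k$ that occurs in a premise also occurs in the conclusion, by (D1). The end-sequent has no such constant, so none occurs anywhere. In particular, no nc-rule of rank $k$ is used. ∎

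### 3.3 Reductions

Write $X\rhd(X_i)_i$, at *cost* $h$, if for every $Y$ the sequent $X\vdash Y$ has a derivation of height at most $h$ from the assumptions $X_i\vdash Y$. If the family is empty, we say that $X$ is *refutable*. By weakening and the unit rule, it is enough for refutability to prove $X\vdash I$.

We use the following facts.

**(R1)** Reductions compose, and their costs add along branches.

**(R2)** If $X\rhd(X_i)_i$, then $Z\circ X\rhd(Z\circ X_i)_i$ and $\langle\varepsilon\rangle X\rhd(\langle\varepsilon\rangle X_i)_i$, at constant extra cost. To see this, display $X$, using (E1) in the second case.

**(R3)** A product of $O(s)$ factors reduces, at cost polynomial in $s$, to any product of $O(s)$ factors chosen from its own factors and $I$. Repetitions are allowed. This uses only display and structural rules.

For formulas in $\Sigma$, the following reductions have constant cost:
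$$p\circ *p\rhd(\,),\qquad\bot\rhd(\,),\qquad *\top\rhd(\,),$$
$$\neg A\rhd *A,\qquad *\neg A\rhd A,$$
$$A\wedge B\rhd A\circ B,\qquad *(A\wedge B)\rhd(*A,\,*B),$$
$$A\vee B\rhd(A,\,B),\qquad *(A\vee B)\rhd *A\circ *B,$$
$$(A\to B)\rhd(*A,\,B),\qquad *(A\to B)\rhd A\circ *B,$$
$$\Diamond^\varepsilon A\rhd\langle\varepsilon\rangle A,\qquad *\Box^\varepsilon A\rhd\langle\varepsilon\rangle{*A},$$
$$\langle-\varepsilon\rangle\Box^\varepsilon A\rhd A,\qquad\langle-\varepsilon\rangle{*\Diamond^\varepsilon A}\rhd *A.$$
Each is the corresponding initial sequent or logical rule, surrounded by display and structural steps. For starred formulas use $*A\vdash Y\iff *Y\vdash A$, and for the modal cases use (E1) and (E2). The left implication rule gives $A\to B\vdash{**}Y\circ Y$, after which we remove $**$ and contract.

Next define terms that imitate Fine's normal forms [4].

- $\Theta_0$ consists of the products that choose one of $p,{\sim}p$ for each atom $p\in\Sigma$.
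- $\Theta_{d+1}$ consists of the products of a member of $\Theta_0$ with one of $\langle\varepsilon\rangle\theta,{\sim}\langle\varepsilon\rangle\theta$ for each $\varepsilon$ and each $\theta\in\Theta_d$.

Products are taken in a fixed order. Members of $\Theta_d$ have rank at most $d+1$. Also $|\Theta_0|\le2^n$ and $|\Theta_{d+1}|\le2^{n+2|\Theta_d|}$.

Fix $D$. The *basic reductions* are those listed above, together with
$$A[\vec\theta\,]\rhd(B_1[\vec\theta\,],\dots,B_m[\vec\theta\,])$$
for every axiom in $P$, every $d\le D$ and every tuple $\vec\theta$ from $\Theta_d$. Each of the latter is a single inference.

Let $\mathcal S$ be the closure under subterms of the following: $X_\Lambda$, all $A$ and $*A$ with $A\in\Sigma$, the sets $\Theta_d$ with $d\le D$, and all terms in basic reductions. Here $X$ counts as a subterm of ${\sim}X$. All members of $\mathcal S$ have rank at most $D+1$, and
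$$s:=|\mathcal S|\le\exp_{O(D+1)}(n).$$

### 3.4 A proof or a good countermodel

The next argument is a version of Pratt's type elimination [13].

**Lemma 6.** Either $X_\Lambda\vdash I$ has a $\mathbf D^{D+2}$-proof of height $2^{O(s)}$, or $\Lambda$ is falsified in a $D$-good model.

*Proof.* For $t\subseteq\mathcal S$, let $[t]$ be the product of the terms $X\in t$ and the constants ${\sim}X$ for $X\in\mathcal S\setminus t$. Applying em to all members of $\mathcal S$ other than $X$ gives, at cost polynomial in $s$,
$$X\rhd([u])_{X\in u\subseteq\mathcal S}\qquad(X\in\mathcal S).\tag{1}$$

Call $t$ *coherent* if the following conditions hold for terms in $\mathcal S$:

- (i) $I\in t$; $X\circ Z\in t$ iff $X,Z\in t$; and ${\sim}X\in t$ iff $X\notin t$.
- (ii) If $t$ contains the left side of a basic reduction, then it contains a member of its right side.

If $t$ is incoherent, then some product of at most two members of $t$ reduces, at constant cost, to a possibly empty family of terms $Z\in\mathcal S\setminus t$. For each such $Z$, the product $[t]\circ Z$ reduces to $Z\circ{\sim}Z$. So $[t]$ is refutable at cost polynomial in $s$.

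Define $tRu$ to mean that both of the following hold:

- if $\langle+\rangle X\in\mathcal S$ and $X\in u$, then $\langle+\rangle X\in t$;
- if $\langle-\rangle X\in\mathcal S$ and $X\in t$, then $\langle-\rangle X\in u$.

If $tR^\varepsilon u$ fails, then $[t]\circ\langle\varepsilon\rangle[u]$ is refutable at polynomial cost. Indeed, if $X\in u$ and $\langle\varepsilon\rangle X\in\mathcal S\setminus t$, it reduces to $\langle\varepsilon\rangle X\circ{\sim}\langle\varepsilon\rangle X$. In the other case, the same argument refutes $[u]\circ\langle-\varepsilon\rangle[t]$, and (E3) applies.

Start with all subsets of $\mathcal S$ and delete the incoherent ones. Then repeatedly delete a set $t$ if it contains a term $\langle\varepsilon\rangle X$ for which no remaining $u$ satisfies $X\in u$ and $tR^\varepsilon u$. For such a $t$, (1) gives
$$[t]\ \rhd\ [t]\circ\langle\varepsilon\rangle X\ \rhd\ \big([t]\circ\langle\varepsilon\rangle[u]\big)_{u\ni X}.$$
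Every member of the last family is refutable, because either $u$ was deleted earlier or $tR^\varepsilon u$ fails. Each deletion increases the maximum refutation cost by a polynomial in $s$, and there are at most $2^s$ deletions. Thus $[t]$ is refutable at cost $2^{O(s)}$ for every deleted $t$.

Let $W$ be the family of surviving sets. If none contains $X_\Lambda$, then (1) gives the first alternative of the lemma.

Otherwise put $\|X\|=\{t\in W:X\in t\}$. Consider the model on $(W,R)$ with $V(p)=\|p\|$ for $p\in\Sigma$ and all other atoms false. By the definition of $R$ and the termination of the deletions,
$$\langle\varepsilon\rangle X\in t\iff\exists u\in W\,(tR^\varepsilon u\text{ and }X\in u)\qquad(t\in W,\ \langle\varepsilon\rangle X\in\mathcal S).\tag{2}$$

*The model is $D$-good.* By (i), (2) and induction on $d\le D$, the nonempty sets $\|\theta\|$ with $\theta\in\Theta_d$ are exactly the $\approx_d$-classes. Moreover, for $C\in\{A,B_1,\dots,B_m\}$, the set $\|C[\vec\theta\,]\|$ is the truth set of $C$ when each $p$ is interpreted as $\|\theta_p\|$. Goodness now follows from (ii).

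*The model falsifies $\Lambda$.* We show by induction on $A\in\Sigma$ that $A\in t$ implies that $A$ is true at $t$, and $*A\in t$ implies that $A$ is false at $t$.

The atomic and Boolean cases follow from (ii). For $\Diamond^\varepsilon A\in t$ or $*\Box^\varepsilon A\in t$, (ii) and (2) supply a witness. If $\Box^\varepsilon A\in t$ and $tR^\varepsilon u$, then $\langle-\varepsilon\rangle\Box^\varepsilon A\in u$ by (2), so $A\in u$ by (ii). The case $*\Diamond^\varepsilon A\in t$ is the same.

Finally, start from a set containing $X_\Lambda$ and use (i) and (2) along the tree of $\Lambda$. This assigns points to labels so that all relational atoms hold, all formulas on the left are true, and all formulas on the right are false. ∎

**Proof of Theorem 1.** Put $D=r+ag$. Lemma 4 excludes the second alternative of Lemma 6. Applying Lemma 5 a total of $D+2$ times gives a cut-free $\mathbf D(P)$-proof of $X_\Lambda\vdash I$ of height $h\le\exp_{O(D+1)}(n)$. By (D1), it contains no new constants.

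Rules have boundedly many premises. By (D1), each premise is at most a constant factor larger than its conclusion. So the proof has $n\cdot2^{O(h)}$ symbols. Every construction above is effective in time elementary in the sizes of the objects involved, which gives the time bound. ∎

## 4. The lower bound

The formula $\varphi_k$ forces a triangle of points to reproduce itself through $3k$ rounds of confluence, and then forbids the final triangle. Its countermodels will be confluent except at one kind of fork, which a small set of formulas cannot detect.

The growth of these models comes from the logarithmic drop in chromatic number when passing from a digraph to its arc graph [5, 12]. We give the required construction directly.

### 4.1 The formulas and their short proofs

Indices range over $\{0,1,2\}$. For a set $\Omega$, let $C(\Omega)$ be the undirected graph on $\{0,1,2\}\times\Omega$ with edges
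$$(0,a)\text{–}(1,a),\qquad(0,a)\text{–}(2,a),\qquad(1,a)\text{–}(2,b)\quad(a\ne b).$$
This graph has no triangle.

Use the atoms $p_0,p_1,p_2,q_1,q_2$. Let $\Omega_0=\{0,1\}^2$. For $c\in\Omega_0$, let $\kappa_c$ be the conjunction of literals saying that $(q_1,q_2)$ has value $c$. Define
$$\mu_i=\bigwedge_{l\ne i}p_l,\qquad\alpha=\bigwedge_i(\mu_i\to\Box p_i),$$
$$\chi=\bigwedge\neg\big(\Diamond(\mu_i\wedge\kappa_c)\wedge\Diamond(\mu_l\wedge\kappa_{c'})\big).$$
The last conjunction ranges over all non-adjacent pairs $(i,c),(l,c')$ in $C(\Omega_0)$ with $i\ne l$. For $k\ge1$, put
$$\beta_0=\alpha\wedge\chi,\qquad\beta_{j+1}=\alpha\wedge\Box\beta_j,$$
$$\varphi_k=\neg(\Diamond\mu_0\wedge\Diamond\mu_1\wedge\Diamond\mu_2\wedge\Box\beta_{3k-1}).$$

**Proof of Theorem 2(1).** Say that a sequent is at *stage $j$* if it has labels $x_0,x_1,x_2$ such that:

- any two of them have a common predecessor in $\mathcal R$;
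- its left side contains $x_i:\beta_j$ and $x_i:p_l$ for all $i$ and all $l\ne i$.

Working upward from $\Rightarrow w:\varphi_k$, we reach stage $3k-1$ in a bounded number of steps.

At stage $j$, apply (Conf) three times. This introduces $y_0,y_1,y_2$ with $x_iRy_l$ whenever $i\ne l$. Decompose each $x_i:\beta_j$ and apply the left implication rule to $x_i:\mu_i\to\Box p_i$. The premise with $x_i:\mu_i$ on the right closes in a bounded number of steps. In the other premise, the left box rule adds $y_l:p_i$ for $l\ne i$.

If $j>0$, the left box rule also adds each $y_l:\beta_{j-1}$. Any two of the $y_l$ have a common predecessor, namely the $x_i$ with the third index. So we have reached stage $j-1$ in a bounded number of steps.

If $j=0$, the left side contains $x_i:\chi$, $x_iRy_l$ and $y_l:p_i$ for all $i\ne l$. Decompose the three copies of $\chi$, and apply the right diamond rule along these six edges. Each resulting sequent is propositionally valid. Otherwise, the values of $(q_1,q_2)$ at $y_0,y_1,y_2$ would give a triangle in $C(\Omega_0)$. So this last part closes in a number of steps independent of $k$.

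The proof has $O(k)$ lines. Each line has $O(k)$ items, each of length $O(k)$. ∎

### 4.2 Almost confluent models

For a finite set $\Omega$ and a family $T\subseteq\mathcal P(\Omega)$, define a *block* $B(\Omega,T)$ with four layers. With $a\in\Omega$ and $U\in T$, its points are, from bottom to top:

1. $x_0(U),\ x_1(U),\ x_2(U)$;
2. $y_0(a),\ y_1(U),\ y_2(U)$;
3. $z_0(U),\ z_1(a),\ z_2(a)$;
4. $u_0(a),\ u_1(a),\ u_2(a)$.

The subscript of a point is its *index*. The table lists all edges. Its last column describes any two successors with different indices.

| point | successors | two successors with different indices |
|---|---|---|
| $x_0(U)$ | $y_1(U)$; $y_2(U)$ | both see $z_0(U)$ |
| $x_1(U)$ | $y_2(U)$; $y_0(a)$ for $a\notin U$ | both see $z_1(a)$ |
| $x_2(U)$ | $y_1(U)$; $y_0(a)$ for $a\in U$ | both see $z_2(a)$ |
| $y_0(a)$ | $z_1(a)$; $z_2(a)$ | both see $u_0(a)$ |
| $y_1(U)$ | $z_0(U)$; $z_2(a)$ for $a\in U$ | both see $u_1(a)$ |
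| $y_2(U)$ | $z_0(U)$; $z_1(a)$ for $a\notin U$ | both see $u_2(a)$ |
| $z_0(U)$ | $u_1(a)$ for $a\in U$; $u_2(b)$ for $b\notin U$ | adjacent in $C(\Omega)$ |
| $z_1(a)$ | $u_0(a)$; $u_2(a)$ | adjacent in $C(\Omega)$ |
| $z_2(a)$ | $u_0(a)$; $u_1(a)$ | adjacent in $C(\Omega)$ |

Every edge joins points with different indices. The table also gives:

**(B)** The point $x_0(U)$ has a common successor with each of $x_1(U)$ and $x_2(U)$. The points $x_1(U)$ and $x_2(U')$ have a common successor whenever $U'\not\subseteq U$.

In particular, if $T$ is an antichain, then bottom points that are adjacent in $C(T)$ have a common successor.

Let $\Omega_{j+1}$ be the antichain of all subsets of $\Omega_j$ of size $|\Omega_j|/2$. For $h\ge2$, the number $\binom{2h}{h}$ is even and at least $2^h+2$. By induction,
$$|\Omega_j|\ge2\,\mathrm{tow}(j)+2.\tag{3}$$

Fix $k$, put $\Omega=\Omega_{k-1}$, and let $T\subseteq\mathcal P(\Omega)$ be nonempty. We construct a model $M_T$.

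- **Blocks.** Stack $B(\Omega,T),B(\Omega_{k-2},\Omega_{k-1}),\dots,B(\Omega_0,\Omega_1)$ from bottom to top. Identify $u_i(a)$ in each block with $x_i(a)$ in the next. This gives layers $1,\dots,3k+1$. From now on, point names refer to the lowest block.
- **Roots.** For each $U\in T$, add a root $w(U)$ that sees exactly $x_0(U),x_1(U),x_2(U)$.
- **Extra points.** Add $e_0,e_1,e_2$, each of which sees all three. Every point of index $i$ sees $e_i$. Every point in layer $3k+1$ sees all three.
- **Valuation.** A point of index $i$ satisfies $p_l$ iff $l\ne i$. The point $e_i$ satisfies $p_i$. A top-layer point with parameter $c\in\Omega_0$ satisfies $\kappa_c$. In all other cases atoms are false.

**Lemma 7.** The formula $\varphi_k$ is false at every root of $M_T$. Any two successors of a point have a common successor, except possibly the successors $x_1(U),x_2(U)$ of a root $w(U)$.

*Proof.* The formula $\mu_i$ is true exactly at the points of index $i$. All successors of such a point satisfy $p_i$, unless it lies in layer $3k+1$. So $\alpha$ is true in layers $1,\dots,3k$ and at the extra points.

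By the last three rows of the table, $\chi$ is true in layer $3k$. It is also true at the extra points, whose successors satisfy no $\mu_i$. A path of length $j\le3k$ from a root, with $j\ge1$, ends in layer $j$ or at an extra point. Hence every root satisfies $\Box\beta_{3k-1}$. It also satisfies each $\Diamond\mu_i$.

Now take two successors of a point. They both see some $e_i$ if one of them is an extra point, if they have the same index, or if they lie in the top layer.

Otherwise they have different indices and lie in a layer below the top. If their predecessor is in the first or second layer of a block, use the first six rows of the table. If it is in the third layer, use the last three rows and (B) for the next block. If it is a root, use (B) for the lowest block. ∎

### 4.3 Hiding the remaining forks

We now choose $T$ so that every root has an indistinguishable twin. A pigeonhole argument alone does not suffice, because changing $T$ changes the truth of formulas with past operators. Instead we replace wide clauses by truth, in the spirit of the approximation method [14], and then choose $T$ so that the approximation is exact.

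**Lemma 8.** Let $\Sigma$ be a subformula-closed set of at most $N$ formulas, where $N\ge1$ and $|\Omega|\ge\exp_2(14N)$. Then there is a nonempty $T\subseteq\mathcal P(\Omega)$ with the following property. Every $U\in T$ has a twin $U'\in T$, incomparable with $U$ under inclusion, such that $x_i(U)$ and $x_i(U')$ satisfy the same formulas of $\Sigma$ in $M_T$, for each $i$.

*Proof.* Rewrite $\Box^\varepsilon$ as $\neg\Diamond^\varepsilon\neg$ and close under subformulas. There are still at most $N$ formulas that begin with a diamond.

Every $M_T$ is an induced submodel of $M^*=M_{\mathcal P(\Omega)}$. The points that depend on $T$ have the form $v(U)$, where $v$ is one of the seven *sorts*
$$w,\ x_0,\ x_1,\ x_2,\ y_1,\ y_2,\ z_0.$$
Call all other points *fixed*. We use three features of the construction.

- The atoms true at $v(U)$ depend only on $v$.
- An edge between $v(U)$ and $v'(U')$ requires $U=U'$, and its presence then depends only on $v$ and $v'$.
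- For a fixed point $f$, the statement $v(U)R^\varepsilon f$, as a condition on $U$, is either a constant or a single literal $a\in U$ or $a\notin U$.

*Step 1: approximate truth.* A *gate* is a pair $\gamma=(\Diamond^\varepsilon\psi,v)$, where $\Diamond^\varepsilon\psi\in\Sigma$ and $v$ is a sort. There are at most $m:=7N$ gates.

For a set $G$ of gates, define a relation $\models_G$ on $M^*$ by the usual recursion, with one exception. If $(\Diamond^\varepsilon\psi,v)\in G$, declare $\Diamond^\varepsilon\psi$ true at every $v(U)$.

For $\gamma=(\Diamond^\varepsilon\psi,v)$, let $\mathrm{Cl}_G(\gamma)$ be the disjunction of the conditions $v(U)R^\varepsilon f$ over all fixed points $f$ with $f\models_G\psi$. This is a clause about $U$. Let $E_G(\gamma)\subseteq\Omega$ be the set of elements mentioned by its literals. The clause depends only on the part of $G$ that concerns subformulas of $\psi$.

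*Step 2: a gap in the widths.* As $G$ and $\gamma$ vary, $|E_G(\gamma)|$ takes at most $m2^m$ values. Put $K=4m$. Among the disjoint intervals
$$(K^i,K^{i+1}],\qquad0\le i\le m2^m,$$
choose one, $(t,Kt]$, that contains none of these values. Since $m\ge7$,
$$Kt\le(4m)^{m2^m+1}\le\exp_2(2m)\le|\Omega|.$$

By recursion on formula length, define $G$ so that $\gamma\in G$ iff $|E_G(\gamma)|>t$. Then $|E_G(\gamma)|>Kt$ for every $\gamma\in G$. Put
$$J=\bigcup_{\gamma\notin G}E_G(\gamma),\qquad\text{so that }|J|\le mt.$$

We claim:

**(a)** For $\psi\in\Sigma$ and each sort $v$, whether $v(U)\models_G\psi$ depends only on $U\cap J$.

Use induction on $\psi$. Only the diamond case needs attention. At a gate in $G$, the value is constant. At any other gate, it is the disjunction of $\mathrm{Cl}_G(\gamma)$, which mentions only elements of $J$, and values of the immediate subformula at certain points $v'(U)$. This proves (a).

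*Step 3: the family $T$.* For $U\subseteq\Omega$, let $U'=U\mathbin\triangle(\Omega\setminus J)$. Let $T$ consist of those $U$ such that $U$ and $U'$ are incomparable and both satisfy $\mathrm{Cl}_G(\gamma)$ for every $\gamma\in G$. Since $U''=U$, the family $T$ is closed under $U\mapsto U'$.

**(b)** For every $U_0\subseteq\Omega$ and $a\in\Omega$, some $U\in T$ agrees with $U_0$ on $J\cup\{a\}$.

To prove this, choose pairwise disjoint two-element sets outside $J\cup\{a\}$: one inside $E_G(\gamma)$ for each $\gamma\in G$, and one more inside $\Omega$. They can be chosen greedily, because each of these sets has at least
$$4mt\ge mt+1+2(m+1)$$
elements.

On the pair for $\gamma$, define $U$ so that one literal of $\mathrm{Cl}_G(\gamma)$ is true and another is false. Then $U$ satisfies the first literal and $U'$ satisfies the second. Put exactly one element of the last pair into $U$, which makes $U$ and $U'$ incomparable. Elsewhere follow $U_0$. This proves (b), and shows that $T$ is nonempty.

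*Step 4: the approximation is exact.* We show by induction on formulas of $\Sigma$ that truth in $M_T$ agrees with $\models_G$ at every point of $M_T$. Again only $\Diamond^\varepsilon\psi$ needs attention.

A point $v(U)$ with $U\in T$ has the same neighbours in $M_T$ as in $M^*$. If its gate is outside $G$, the induction hypothesis applies directly. If its gate $\gamma$ is in $G$, then $U$ satisfies $\mathrm{Cl}_G(\gamma)$. So $v(U)$ has a fixed $R^\varepsilon$-successor $f$ with $f\models_G\psi$. By the induction hypothesis, $\Diamond^\varepsilon\psi$ is true at $v(U)$ in $M_T$.

Now let $f$ be fixed. A witness for $\Diamond^\varepsilon\psi$ at $f$ in $M_T$ is also a witness for $\models_G$. Conversely, a fixed witness for $\models_G$ belongs to $M_T$.

It remains to treat a witness $v(U_0)\models_G\psi$. The edge between $f$ and $v(U_0)$ depends on at most one element $a$. Choose $U\in T$ by (b). Then $fR^\varepsilon v(U)$, and $v(U)\models_G\psi$ by (a). By the induction hypothesis, $v(U)$ is a witness in $M_T$. This completes the induction.

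Since $U\cap J=U'\cap J$, the lemma now follows from (a). ∎

**Proposition 9.** Let $k\ge3$, and let $\Sigma$ be a nonempty subformula-closed set with $14|\Sigma|\le\mathrm{tow}(k-3)$. Then there is a finite model in which $\mathrm{conf}(\psi)$ holds for every $\psi\in\Sigma$, but $\varphi_k$ does not hold.

*Proof.* By (3), $|\Omega_{k-1}|\ge\mathrm{tow}(k-1)\ge\exp_2(14|\Sigma|)$. Take $T$ from Lemma 8. By Lemma 7, $\varphi_k$ does not hold in $M_T$.

Suppose $y$ and $z$ have a common predecessor and $\psi\in\Sigma$ is true at $z$. We must show that $\Diamond\Diamond^-\psi$ is true at $y$. This is clear if $y$ and $z$ have a common successor.

Otherwise, by Lemma 7, $y=x_i(U)$ and $z=x_l(U)$ with $\{i,l\}=\{1,2\}$. Let $U'$ be the twin of $U$. Then $\psi$ is true at $x_l(U')$. Since $U$ and $U'$ are incomparable, (B) gives a common successor of $x_i(U)$ and $x_l(U')$, as required. ∎

### 4.4 From models to proof length

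Call a finite set of schematic rules on formulas a *confluence system* if each rule comes with finitely many formulas $\eta$ such that its conclusion holds in every model in which its premises and all the $\mathrm{conf}(\eta)$ hold. This property passes to substitution instances, by changing the valuation.

**Lemma 10.** In a fixed confluence system, every dag-like proof of $\varphi_k$ has $\Omega(\mathrm{tow}(k-3))$ lines.

*Proof.* We use the standard device of discarding the parts of formulas that no rule inspects.

Let $\Xi$ be the finite set of subformulas of all the rules and of their formulas $\eta$. Consider a proof with $L$ lines, obtained using substitutions $\sigma_1,\dots,\sigma_L$. Let $\mathcal A$ consist of the subformulas of $\varphi_k$ and all formulas $\xi\sigma_i$ with $\xi\in\Xi$. Then $|\mathcal A|=O(L+k)$.

Define $\widehat\psi$ recursively. If $\psi\notin\mathcal A$, put $\widehat\psi=\bot$. If $\psi\in\mathcal A$, keep its outermost symbol and apply the operation to its immediate subformulas. The set
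$$\Sigma=\{\widehat\psi:\psi\in\mathcal A\}\cup\{\bot\}$$
is subformula-closed and has $O(L+k)$ members. Also $\widehat{\varphi_k}=\varphi_k$.

Put $\widehat\sigma_i(p)=\widehat{\sigma_i(p)}$. Induction on $\xi\in\Xi$ gives $\widehat{\xi\sigma_i}=\xi\widehat\sigma_i$. So applying the operation to every line gives a proof of $\varphi_k$ in which all the formulas $\eta\widehat\sigma_i$ belong to $\Sigma$.

If $14|\Sigma|\le\mathrm{tow}(k-3)$, then every line of this proof holds in the model of Proposition 9. This is impossible for the last line. Hence $L+k=\Omega(\mathrm{tow}(k-3))$, and the lemma follows. ∎

**Proof of Theorem 2(2).** By (D2), the translation in (D3) turns each rule of the display calculus into a schematic rule on formulas. A structure variable becomes an atom, instantiated by $\tau_1$ or $\tau_2$ of its value according to its position. By (D3), the rules of $\mathbf D(\emptyset)$, including cut, need no formulas $\eta$.

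The structural rule for confluence becomes
$$\neg\Box\neg\Diamond^-p\to q\quad/\quad\Diamond^-\neg\Box\neg p\to q,$$
for which $\eta=p$ suffices. Add the rule $\top\to p\ /\ p$. This is a confluence system, and a display proof of $I\vdash\varphi_k$ with $L$ lines gives a proof of $\varphi_k$ in it with $L+1$ lines. Apply Lemma 10. ∎

**Proof of Theorem 2(3).** As usual [7], a Frege system has finitely many schematic rules, each derivable from the axioms of the logic by modus ponens and necessitation. Each such derivation uses finitely many instances of confluence or of the K.2 axiom. So every Frege system for either logic is a confluence system, and Lemma 10 applies.

In an extended Frege proof, replace the extension atoms by their definitions. The extension axioms become instances of $p\leftrightarrow p$, which we add as a rule, and the number of lines does not change.

A substitution Frege proof with $L$ lines unfolds into a tree with $2^{O(L)}$ lines. Remove each substitution inference by applying the substitution to the whole subproof above it. Lemma 10 then gives $2^{O(L)}=\Omega(\mathrm{tow}(k-3))$, so $L=\Omega(\mathrm{tow}(k-4))$. ∎

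**Proof of Theorem 2(4).** Read upward, a strict confluence inference starts from $xRy$, $xRz$ and a polytree subsequent $\Lambda_0$ rooted at $z$. It adds $yRu$, $z'Ru$ and a copy of $\Lambda_0$ rooted at $z'$, where $u$ and all labels of the copy are fresh.

Put $\psi=\tau_1(X_{\Lambda_0})$. An assignment falsifying the conclusion makes $\psi$ true at $z$, and hence $\Diamond^-\Diamond\psi$ true at $y$. If $\mathrm{conf}(\psi)$ holds in the model, the assignment therefore extends to one falsifying the premise. All other rules are sound in every model.

The subformulas of these formulas $\psi$, together with $\bot$, form a set $\Sigma$ whose size is linear in the size of the proof. The formula $\varphi_k$ holds in every model in which all $\mathrm{conf}(\psi)$ with $\psi\in\Sigma$ hold. By Proposition 9, $14|\Sigma|>\mathrm{tow}(k-3)$. ∎

**Proof of Corollary 3.** Theorem 1 applies with $r,g\le n$, and $\exp_{O(n)}(O(n))\le\mathrm{tow}(O(n))$. For the lower bound, use parts 1 and 2 of Theorem 2 with $k$ a sufficiently small constant fraction of $n$. ∎
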